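\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{oldthm}{Theorem}
\renewcommand{\theoldthm}{\Alph{oldthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\z}{{\mathbf z}}
\newcommand{\eps}{\varepsilon}

\title{Finite-Time Extinction for Brownian Particles with Instantaneous Jumps in a Jordan Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Fleming--Viot system, $N$ Brownian particles move in a bounded domain, and a particle that hits the boundary jumps to the position of another one. We construct a planar Jordan domain, smooth except at one point, in which the system almost surely makes infinitely many jumps in finite time, for every sufficiently large $N$ and every initial configuration. The same construction gives a solid of revolution in every dimension. The earlier examples of Lin and Lu are three-dimensional, have infinitely many holes, and depend on $N$. The proof uses domains whose principal eigenvalue can be shifted by acting on a very small fraction of the particles.
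\end{abstract}

\section{Introduction and Statement of Results}

Brownian motion with instantaneous jumps has been studied in several forms. In the work of Pinsky \cite{P}, Arcusin and Pinsky \cite{AP} and Ben-Ari \cite{BA}, a particle in a bounded domain is redistributed according to a fixed measure $\mu$, at a spatially dependent rate. In \cite{BP} the jump is triggered by the boundary. In all these models the process starts afresh at each jump. Burdzy, Ho\l yst, Ingerman and March \cite{BHIM,BHM} considered the interacting version, in which the role of $\mu$ is played by the empirical distribution of the other particles.

Let $D\subset\R^d$ be a bounded domain and $N\ge2$. The particles $X_1,\dots,X_N$ move as independent Brownian motions. When one of them hits $\partial D$, it jumps to the position of one of the other $N-1$, chosen uniformly. The process $X=(X_1,\dots,X_N)$ is called the Fleming--Viot system, and $P_\z,E_\z$ refer to the initial configuration $\z\in D^N$. Let $\tau_1<\tau_2<\cdots$ be the jump times, let $K(t)$ be the number of jumps by time $t$, and put
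$$\tau_\infty:=\lim_{n\to\infty}\tau_n .$$
The system was designed to represent the principal Dirichlet eigenvalue $\lambda_0$ of $-\frac12\Delta$ and its eigenfunction. For instance, Proposition \ref{pr:gen} below gives
\begin{equation}\label{eq:spectral}
\lambda_0=-\lim_{t\to\infty}\frac1t\ln E_\z\Big(1-\frac1N\Big)^{K(t)} .
\end{equation}

There is no renewal structure here, and it is not clear that the process is defined for all times. The event $\{\tau_\infty<\infty\}$ is called \emph{extinction}. It was asserted in \cite{BHM} that extinction never occurs, but the proof contains an error \cite{BBF}, and the question remained open for a long time. Extinction has been excluded under an interior ball condition \cite{L}, and in Lipschitz domains whose corners are not too sharp \cite{BBF,GK}. Kwa\'snicki \cite{K} excluded it in every bounded domain when $N=2$. Recently Lin and Lu found a counterexample.

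\begin{oldthm}[\cite{LL2}, Theorem 1.1]\label{th:LL}
For every $N\ge3$ there is a bounded domain $D_N\subset\R^3$, obtained by removing countably many disjoint closed balls from an open ball, in which $P_\z(\tau_\infty<\infty)>0$ for all $\z$.
\end{oldthm}

A cloud of small holes acts like killing at a spatially dependent rate, so perforated domains leave much freedom for such constructions. That freedom is absent in a simply connected planar domain. There, a particle at distance $\delta$ from the boundary hits it by time $\delta^2$ with probability bounded below by an absolute constant. One could therefore hope that the assertion of \cite{BHM} survives in this classical setting. One could also hope, as discussed in \cite{BBP}, that it holds in any fixed domain once $N$ is large, which is all that the limit theorems for the system require. We show that both hopes fail in a single example.

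We first describe the mechanism informally. As in \cite{BA}, the outcome is decided by the chance of reaching a thin boundary layer. Near a smooth boundary, bringing all particles within distance $r$ of the boundary has probability at most about $r^{cN}$, where $c$ depends only on $d$. So a population in a wide room rarely enters a long channel of width $r$ that opens abruptly into it.

Now suppose that the population descends to scale $r$ through a chain of similar rooms of slowly decreasing size. At each step a drift must compensate for the slightly larger principal eigenvalue of the next room. If $\phi$ is the principal eigenfunction of a room, then the effect of a drift on the eigenvalue is governed by the density $\phi^2$. Its cost is governed by the distribution of the particles, which is proportional to $\phi$. In a suitable room, half of $\phi^2$ is carried by a set that holds almost none of $\phi$. The descent then has probability at least $r^{\eps N}$, with $\eps$ as small as we please. Gradual descents alternating with abrupt openings should therefore act as one-way valves, and a shrinking sequence of valves should carry the population to a point in finite time.

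The theorem confirms this picture.

\begin{theorem}\label{th:main}
Let $d\ge2$. There exist $N_0$ and a function $f\in C([0,1])$, positive and $C^\infty$ on $(0,1)$, with $f(0)=f(1)=0$, such that the domain
$$D=\{(x,y)\in(0,1)\times\R^{d-1}:\ |y|<f(x)\}$$
has $C^\infty$ boundary except at the tip $(1,0)$, and has the following property. For every $N\ge N_0$ and every $\z\in D^N$,
$$P_\z\Big(\tau_\infty<\infty\ \text{ and }\ \lim_{t\uparrow\tau_\infty}X_i(t)=(1,0)\text{ for all }i\Big)=1 .$$
\end{theorem}

Some comments are in order.
\begin{enumerate}
\item For $d=2$, $D$ is a Jordan domain. In every dimension it is homeomorphic to a ball.
\item For fixed $t$, and initial points in a fixed compact set, Proposition \ref{pr:gen} shows that $P(\tau_\infty\le t)\to0$ as $N\to\infty$. Thus the order of the limits in $t$ and $N$ matters. In particular, the long-run number of jumps per particle per unit time, the usual estimator of $\lambda_0$, is infinite in $D$ for every large $N$.
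\item The number $N_0$ is not explicit. By \cite{K} it exceeds $2$. We do not decide whether extinction is possible in a simply connected planar domain when $3\le N<N_0$.
\item That three or more particles can circulate, and can be transported to small scales, is due to Lin and Lu \cite{LL1,LL2}. We use none of their results. Transport caused by a spatially varying noise level is familiar in physics \cite{Bu}, and the dependence of the resampling noise on the principal eigenfunction appears in \cite{T}. The sums of squared distances in Section \ref{sec:BM} adapt the Bessel comparison of \cite{BBP}.
\end{enumerate}

Section \ref{sec:gen} contains two general tools. Section \ref{sec:BM} treats the system near smooth boundaries and in straight tubes. Section \ref{sec:ladder} constructs the gradual descent, which is the main step. These are combined in Section \ref{sec:proof}.

\section{The Generating Function of the Number of Jumps}\label{sec:gen}

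Points are written $z=(x,y)\in\R\times\R^{d-1}$, and $x$ is the \emph{abscissa}. A \emph{tube} is a set $G=\{|y|<f(x)\}$, where the \emph{profile} $f\ge0$ is continuous and $\{f>0\}$ is an interval. Its \emph{radius} is $\sup f$. The \emph{depth} of a point is $\delta(z)=\operatorname{dist}(z,G^c)$, and the depth of a configuration is
$$\rho(\z)=\max_i\delta(z_i).$$
A jump does not change this maximum, so $t\mapsto\rho(X(t))$ is continuous. Put $\tau_0=0$ and $Y_j=X(\tau_j)$. The time interval $(\tau_{j-1},\tau_j]$ is \emph{step} $j$. Constants $c,C$ do not depend on $N$, while $c_N,C_N$ may.

Let $W$ be a single Brownian motion and $\zeta_G$ its exit time from $G$. Every point of $G^c$ belongs to a half-hyperplane contained in $G^c$. The standard estimates for planar Brownian motion and a half-line therefore give
\begin{align}
P_z(\zeta_G\le t)&\ge \exp\{-C(1+\delta(z)^2/t)\},\label{eq:kill}\\
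E_z\Big(\sqrt{\zeta_G}+\sup_{t\le\zeta_G}|W(t)-z|\Big)^{1/4}&\le C\delta(z)^{1/4}.\label{eq:small}
\end{align}
If the radius is at most $1$, then
\begin{equation}\label{eq:tail}
E_z\zeta_G\le1,\qquad P_z\Big(\sup_{t\le \zeta_G}|W(t)-z|>u\Big)\le Ce^{-cu}.
\end{equation}

We also use the usual chaining bound. Let a curve in $G$ from $z$ to $z'$ have \emph{quasihyperbolic length} $\int|dz|/\delta\le\Lambda$, with $\delta\le1$ along it. Then there is a time $t\le C(1+\Lambda)$ such that
\begin{equation}\label{eq:chain}
P_{z''}\big(\zeta_G>t,\ W(t)\in B(z',\delta(z')/10)\big)\ge e^{-C(1+\Lambda)},\qquad z''\in B(z,\delta(z)/2).
\end{equation}
A particle is unaffected by the others until it hits the boundary. So \eqref{eq:chain} lets us move one particle at a cost independent of $N$. Raised to the power $N$, it lets us move a whole cluster.

The first proposition is known; see \cite{V,CDGR}. We include a proof, since we may not assume that $\tau_\infty=\infty$.

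\begin{prop}\label{pr:gen}
Let the particles move in a domain $G$ with a bounded measurable drift $b(t,z)$. Let $\nu$ be the empirical measure of the initial configuration, and let $\nu_t$ be the sub-probability law at time $t$ of one such particle, started from $\nu$ and killed on leaving $G$. Put
$$w(t)=\Big(1-\frac1N\Big)^{K(t)},\qquad \hat\nu_t(g)=\frac{w(t)}N\sum_i g(X_i(t)),$$
both being $0$ for $t\ge\tau_\infty$. Then $E\hat\nu_t(g)=\nu_t(g)$ for $g\ge0$. If $0\le g\le1$, then $\operatorname{Var}\hat\nu_t(g)\le 3/N$.
\end{prop}

\begin{proof}
By monotone convergence we may assume $0\le g\le1$. For $s\le t$, let $U_i(s)$ be the expected value of $g$ at time $t$ for a killed particle started at $X_i(s)$ at time $s$. Put $\Sigma=\sum_iU_i$ and $\Pi=\sum_{i\ne j}U_iU_j$. Between jumps both are martingales, by independence.

Just before a jump, the jumping particle has $U_i=0$. Averaging over its destination, the jump turns $\Sigma$ into $\frac N{N-1}\Sigma$, and turns $\Pi$ into
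$$\Pi+\frac{2\Sigma^2}{N-1}\le\frac{N+1}{N-1}\Pi+2.$$
Hence $w\Sigma$, stopped at $\tau_n$, is a martingale, while the mean of $w^2\Pi$ increases by at most $2\sum_{k\ge0}(1-1/N)^{2k}\le2N$. Both processes are bounded, and they tend to $0$ along $\tau_n$ if $\tau_\infty\le t$. Let $n\to\infty$ and use $\Sigma^2\le\Pi+N$.
\end{proof}

The second tool gathers particles at a cost that is only exponential in $N$. Let $p(t)=P_0(\sup_{s\le t}|W(s)|<1)$.

\begin{prop}\label{pr:gather}
Divide the particles into groups. Each group has a leader, a ball $B(z,u)\subset G$ centered at the leader's initial position, and $n\ge0$ followers. Consider the event that during $[0,t]$ every leader stays in its ball, and every follower jumps exactly once and afterwards stays in the ball of its group. Its probability is at least
$$\prod_{\text{groups}}\Big(\frac n{eN}\Big)^np(t/u^2)^{n+1}\prod_{\text{followers }i}P_{z_i}(\zeta_G\le t).$$
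\end{prop}

\begin{proof}
Construct the system from independent Brownian paths, using a new one after each jump, and from independent choices of destinations. Require the first path of each follower to exit by time $t$. Require the $l$-th follower of a group to exit to choose its leader or one of its $l-1$ predecessors. For a given group, these choices have probability $n!/(N-1)^n\ge(n/eN)^n$.

Given the exit times and the choices, attach the new paths accordingly. Relative to $z$, the resulting tree of paths is a centered Gaussian process, and each of its $n+1$ ancestral lines is a Brownian motion on $[0,t]$. By the Gaussian correlation inequality \cite{R}, symmetric convex events are positively correlated under a centered Gaussian measure. So all lines stay in the ball with probability at least $p(t/u^2)^{n+1}$. If this happens in every group, no other jumps occur.
\end{proof}

Say that steps $j+1,\dots,j+N$ form a \emph{sweep} if all particles of $Y_{j+N-1}$ lie within $\rho(Y_j)/2$ of the position of a deepest particle of $Y_j$, and $\tau_{j+N}-\tau_j\ge\rho(Y_j)^2$. Proposition \ref{pr:gather} with one group, together with \eqref{eq:kill}, shows that in every tube
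\begin{equation}\label{eq:sweep}
P(\text{steps }j+1,\dots,j+N\text{ form a sweep}\mid\mathcal F_{\tau_j})\ge c_N .
\end{equation}

\section{Brownian Computations}\label{sec:BM}

We begin with the upper bound for reaching a thin layer.

\begin{lemma}\label{lem:descent}
Let $G$ be a tube of radius at most $1$, and let $A\ge1$, $\eta\ge0$, $0<s\le1$. Suppose that $g\in C^{1,1}(\overline G)$ is nonnegative and satisfies
\begin{equation}\label{eq:g}
\begin{gathered}
|\Delta g|\le A,\qquad|\nabla g|^2\le Ag,\qquad g\le A(\delta+\eta)^2\quad\text{on }G,\\
\Delta g\ge2/A\ \text{ on }\{\delta<s\},\qquad g\ge(\delta\wedge s)^2/A\ \text{ on }\{\delta\ge A\eta\}.
\end{gathered}
\end{equation}
For $N\ge A^2$ there are $A_N\ge2$ and $C_N$, depending only on $N$ and $A$, such that if $\rho(\z)\ge s$, $t>0$, $A_N\eta\le t\le s$ and $J\ge1$, then
$$P_\z\Big(\min_{[0,\tau_J]}\rho(X)\le t\Big)\le C_NJs^{-2}(t/s)^{2N/A^2}.$$
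\end{lemma}

\begin{proof}
Let $S=\sum_ig(z_i)$ and $a=N/A^2$. On $\{\rho<s\}$,
$$\tfrac12\Delta S^{-a}\le aS^{-a-1}\Big(-\frac NA+\frac{(a+1)A}2\Big)\le0 .$$
On $\{\rho\ge s\}$ we have $S\ge s^2/A$, so $\frac12\Delta S^{-a}\le C_Ns^{-2a-2}$.

Take $A_N\ge 2A$, and stop the system when $\rho$ reaches $t$. Until then $S\ge t^2/A$. Just before a jump, the jumping particle contributes at most $A\eta^2\le(A/A_N)^2S$ to $S$. Let $S'$ be the contribution of the others. After the jump the sum is at least $S'$, and with probability at least $1/N$ it is at least $(1+1/N)S'$. So for large $A_N$, jumps do not increase $S^{-a}$ in the mean.

By It\^o's formula and $E\tau_J\le J$, the mean of $S^{-a}$ at the earlier of the stopping time and $\tau_J$ is at most $C_NJs^{-2a-2}$. Since $S\le4NAt^2$ when $\rho=t$, Markov's inequality completes the proof.
\end{proof}

We apply the lemma to two kinds of tubes. Fix a nondecreasing function $\Psi$, smooth on $(0,\infty)$, equal to $(t_+)^2$ for $t\le1$ and constant for $t\ge2$.

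\emph{Regular tubes.} Call a tube of radius at most $1$ \emph{$s$-regular} if on $\{0<\delta<2s\}$ the function $\delta$ is smooth, with bounded second derivatives and $s|\Delta\delta|\le\frac12$. Then \eqref{eq:g} holds with $\eta=0$ and $g=s^2\Psi(\delta/s)$.

\emph{Doors.} Fix a convex tube $H$ with $C^\infty$ boundary, whose profile is $0$ for $x\le0$, positive for $x>0$, and $1$ for $x\ge1$. For small $\eta$, the \emph{door} $H_\eta$ is obtained from $H\cup\{|y|<\eta\}$ by filling in the corner inside $B(0,3\eta)$, so that the profile is smooth and the tube is $c\eta$-regular.

Let $e-3\eta$ be the signed distance to $\partial H$, positive in $H$. Fix a small $s_0$ such that this distance is smooth, with Laplacian bounded by $1/(8s_0)$, wherever its modulus is at most $4s_0$. Fix $0\le\Theta\in C_c^\infty(\R^{d-1})$ with $|\Delta\Theta|\le\frac12$ and $\Theta(y)=c|y|^2$ for $|y|\le1$. Then
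$$g=4s_0^2\,\Psi\big(e/(2s_0)\big)+\eta^2\Theta(y/\eta)$$
satisfies \eqref{eq:g} in $H_\eta$ with $s=s_0$. Indeed, $|\delta-e_+|\le C\eta$ on $H_\eta$, which gives the bounds on the size of $g$. Where $0<e\le2s_0$, the first term has Laplacian at least $\frac32$. Where $e\le0$ we have $|y|<\eta$, and the second term has Laplacian $2c(d-1)$. The remaining bounds hold for each term separately.

In both cases $A$ depends only on $d$. We fix a common value and put
$$\kappa=A^{-2}.$$
From now on $N\ge\max(8,4/\kappa)$.

Let $\xi_j$ be the square root of the duration of step $j$, plus the largest displacement of a particle in that step before the jump.

\begin{lemma}\label{lem:recover}
Let $G$ be $s$-regular and $R_s=\inf\{t:\rho(X(t))\ge s\}$.
\begin{enumerate}
\item There is $\theta=\theta(N)<1$ such that $P_\z(\tau_n<R_s)\le N\theta^n(s/\rho(\z))^2$.
\item $E_\z\sum_{j:\,\tau_{j-1}<R_s}\xi_j^{1/4}\le C_Ns^{1/4}$.
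\item With probability tending to $1$ as $J\to\infty$, uniformly over $\rho(\z)\ge s$, we have $\rho(X)\ge J^{-1/4}$ on $[0,\tau_J]$ and $\tau_J\ge J^{1/3}$.
\end{enumerate}
In particular, $\tau_\infty=\infty$ almost surely in $G$.
\end{lemma}

\begin{proof}
(1) Let $S=\sum_i\delta(z_i)^2$. On $\{\rho<s\}$ we have $\frac12\Delta S^{-1}\le S^{-2}(4-N/2)\le0$. A jump never decreases $S$, and with probability at least $1/N$ multiplies it by at least $1+1/N$. So for some $\theta<1$, $\theta^{-K(t)}S(X(t))^{-1}$ is a supermartingale until $R_s$. Before that time $S\le Ns^2$.

(2) Let $i\ge1$, and consider the steps that begin before $R_s$ with $2^{-i}s\le\rho<2^{1-i}s$. By (1), applied at the first of them, their expected number is at most $C_Ni$. By \eqref{eq:small}, each contributes at most $C_N(2^{-i}s)^{1/4}$ in conditional mean. Sum over $i$.

(3) The first assertion follows from Lemma \ref{lem:descent}, since $\kappa N\ge4$. By \eqref{eq:sweep}, the first $J$ steps contain at least $c_NJ$ disjoint sweeps with probability tending to $1$. Each of them then lasts at least $J^{-1/2}$.
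\end{proof}

A single particle crosses a straight tube with probability exponentially small in its length. The population does much better.

\begin{lemma}\label{lem:straight}
Fix $C_1$. Let $G$ be a tube in which $\tau_\infty=\infty$ almost surely, and whose profile is $1$ on $[x_1,x_2]$, where $2\le x_2-x_1\le2L$. Suppose that $\rho(\z)\le C_1$, and that this piece of $G$ contains a particle of depth at least $1/C_1$. For large $L$, with probability at least $\exp(-C_NL^{3/4})$, some particle comes within $\frac12$ of $(x_2-1,0)$ by time $L^{3/2}$.
\end{lemma}

\begin{proof}
If the given particle is within $3L^{3/4}$ of the right end, use \eqref{eq:chain}. Otherwise gather all particles near it by Proposition \ref{pr:gather}. Then move the cluster by \eqref{eq:chain} into $B((x_3,0),\frac12)$, for some $x_3\in[x_1+L^{3/4},x_2-L^{3/4}]$. This has probability at least $\exp(-C_NL^{3/4})$.

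Start the system from this cluster in the infinite cylinder, and let $T=L^{4/3}$. By Lemma \ref{lem:recover}(3), with probability tending to $1$ there are at most $\lceil L^4\rceil$ jumps by time $T$, and $\rho(X(T))\ge1/(2L)$. The jumps are determined by the $y$-coordinates and the choices of destinations. Given these, the abscissa along each ancestral line is a Brownian motion. By a union bound over the lines, all abscissae stay within $L^{3/4}$ of $x_3$ until time $T$, with probability tending to $1$.

Now give every particle the horizontal drift $v=(x_2-L^{3/4}-x_3)/T\le2L^{-1/3}$. This translates the whole system by $vt$. So with probability at least $\frac12$, no particle leaves the piece by time $T$, and at time $T$ some particle of depth at least $1/(2L)$ is within $2L^{3/4}$ of its right end. By Girsanov's theorem and the Cauchy--Schwarz inequality, without the drift this event has probability at least $\frac14e^{-Nv^2T}\ge\frac14e^{-4NL^{2/3}}$. Its probability is the same in $G$. Finish with \eqref{eq:chain}.
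\end{proof}

\section{The Principal Eigenvalue and the Cost of Descent}\label{sec:ladder}

This section proves the following counterpart of Lemma \ref{lem:descent}.

\begin{prop}\label{pr:ladder}
For every $\eps>0$ there exist $Q\in(0,1)$, a smooth $f_*>0$ on $(-\infty,0)$ with $f_*(Qx)=Qf_*(x)$, a compact interval $I\subset(-\infty,0)$, a ball $B$, and $T_*,N_*<\infty$, with the following property. In every tube whose profile equals $f_*$ on $I$, for all $N\ge N_*$ and $\z\in B^N$,
$$P_\z\big(X(t)\in(QB)^N\text{ for some }t\le T_*,\ t<\tau_\infty\big)\ge Q^{\eps N}.$$
Here $QB$ is the dilate of $B$ about the origin. Both $B$ and $QB$ are relatively compact in the part of the tube over $I$, and $f_*\le1$ on $I$.
\end{prop}

We first construct the room. For $a,\ell>0$ and $0<\omega<\frac12$, let
$$\mathcal C=(-a,0)\times\{|y|<1\},\qquad \mathcal F=(0,\ell)\times\{|y|<\tfrac12\},$$
$$\Omega=\mathcal C\cup\mathcal F\cup(\{0\}\times\{|y|<\omega\}).$$
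Let $\lambda$ and $\phi>0$ be the principal Dirichlet eigenvalue and eigenfunction of $-\frac12\Delta$ in $\Omega$, with $\|\phi\|_2=1$. Let $\pi=\phi/\int\phi$.

\begin{lemma}\label{lem:room}
For every $\eps>0$ there are $a,\ell,\omega$ and $h\in C_c^\infty(\Omega)$ such that
$$\frac12\int\phi^2\Delta h=\lambda,\qquad\int|\nabla h|^2\pi\le\eps\lambda .$$
\end{lemma}

\begin{proof}
Let $\lambda_{\mathcal C},\phi_{\mathcal C}$ and $\lambda_{\mathcal F},\phi_{\mathcal F}$ be the normalized principal eigenpairs of the two cylinders. By separation of variables, there are $a_1<a_2$ such that for all $\ell\ge1$ we have $\lambda_{\mathcal C}>\lambda_{\mathcal F}$ when $a=a_1$, and $\lambda_{\mathcal C}<\lambda_{\mathcal F}$ when $a=a_2$.

Fix $\ell$, and let $\omega\to0$ while $a$ converges in $[a_1,a_2]$. Since $\lambda\le\lambda_{\mathcal C}\wedge\lambda_{\mathcal F}$, a subsequence of the functions $\phi$ converges weakly in $H^1$ and strongly in $L^2$. The limit has zero trace on $\{x=0\}$, and so belongs to $H_0^1(\mathcal C)\oplus H_0^1(\mathcal F)$. Its energy is at most $\lambda_{\mathcal C}\wedge\lambda_{\mathcal F}$. Hence it is a combination of $\phi_{\mathcal C}$ and $\phi_{\mathcal F}$, and it vanishes on a cylinder whose eigenvalue is strictly the larger one.

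Thus, for small $\omega$, $\int_{\mathcal C}\phi^2$ is close to $0$ at $a=a_1$ and close to $1$ at $a=a_2$. It is continuous in $a$, as one sees by stretching $\mathcal C$ horizontally and using the simplicity of $\lambda$. Choose $a$ so that it equals $\frac12$. As $\omega\to0$, this value of $a$ converges to the value $a(\ell)$ for which $\lambda_{\mathcal C}=\lambda_{\mathcal F}$, and
$$\phi\to(\phi_{\mathcal C}+\phi_{\mathcal F})/\sqrt2\quad\text{in }L^2 .$$

As $\ell\to\infty$, $a(\ell)$ converges. In the limiting cylinder $\phi_{\mathcal C}^2$ is not harmonic, so there is a test function $h_0$ on it with $\int\phi_{\mathcal C}^2\Delta h_0\ne0$. Take $\ell$ large and then $\omega$ small. The eigenvalue $\lambda$ stays bounded above and below, and a bounded multiple $h$ of $h_0$ satisfies the first condition. Moreover $\int|\nabla h|^2\phi\le C$, whereas $\int\phi\ge c\sqrt\ell$.
\end{proof}

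Fix such $\Omega$ and $h$. For a small $\sigma>0$, let $q=(1+\sigma/2)^{-1/2}$. Translate $\Omega$ so that its abscissae fill an interval $(-x_0,-qx_0)$. The dilates $\Omega_j=q^j\Omega$ are then disjoint and lie end to end. Fix $o$ and $u$ with $B(o,4u)\subset\Omega$, and write
$$B_j(c)=B(q^jo,cq^ju),\qquad U=\bigcup_{j=0}^m\Omega_j,\qquad Q=q^m .$$
In the next lemma the rooms do not communicate. The population moves only in the sense that a different room becomes dominant.

\begin{lemma}\label{lem:mean}
If $\sigma$ is small enough, then for all $m\ge1$ and $\beta>0$ there is $C_2$ with the following property. Let $\nu$ be a probability measure on $\bigcup_{j\le m}B_j(3)$ that gives mass at least $\beta$ to each of these balls. Then there are a time $T\le C_2$ and a drift $b(t,z)$ with $|b|\le C_2$ such that, for the particle killed on leaving $U$,
\begin{gather}
\int_0^T\frac{\nu_t(|b(t,\cdot)|^2)}{\nu_t(1)}\,dt\le61\eps\ln\frac1Q,\label{eq:energy}\\
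\nu_T(B_m(\tfrac12))\ge1/C_2,\qquad\nu_T(U\setminus\Omega_m)\le Q^2\nu_T(1).\label{eq:final}
\end{gather}
\end{lemma}

\begin{proof}
\emph{One room.} Under the drift $s\nabla h$, a density $p_0$ in $\Omega$ evolves into $p_t=e^{sh}e^{-t\mathcal H_s}(e^{-sh}p_0)$, where
$$\mathcal H_s=-\tfrac12\Delta+\tfrac12(s\Delta h+s^2|\nabla h|^2).$$
By Lemma \ref{lem:room}, the principal eigenvalue of $\mathcal H_s$ is $\lambda(s)=\lambda(1+s+O(s^2))$. Its normalized eigenfunction tends to $\phi$ in $L^2$ as $s\to0$, and is fixed by the contraction $e^{-t(\mathcal H_s-\lambda(s))}$. Hence, for $|s|\le\sigma$ and $M>0$,
\begin{equation}\label{eq:profile}
p_0=M(\pi+o(1))\quad\Longrightarrow\quad p_t=Me^{-\lambda(s)t}(\pi+o(1)).
\end{equation}
Here $o(1)$ is in $L^2(\Omega)$ as $\sigma\to0$, uniformly in $t\ge0$.

By scaling, the same holds in $\Omega_j$ for the drift $s\nabla h_j$, where $h_j=h(q^{-j}\cdot)$, with decay rate $q^{-2j}\lambda(s)$. Put $\lambda_j=q^{-2j}\lambda$.

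\emph{The drift.} Use no drift up to a large time $t_0$. We can choose $t_0$, independently of $\nu$, so that the normalized and rescaled density in each room is then within $\sigma$ of $\pi$ in $L^2$, and so that the masses $M_j(t_0)$ of the rooms decrease in $j$. These masses lie in a compact subset of $(0,\infty)$ that does not depend on $\nu$. For $t\ge t_0$, define the nominal mass $M_j(t)$ by letting it decay at the rate $q^{-2j}\lambda(s)$ for the value of $s$ in force in $\Omega_j$.

Run phases $j=0,\dots,m-1$ in turn, as follows.
\begin{enumerate}
\item[(a)] Apply $-\sigma\nabla h_{j+1}$ in $\Omega_{j+1}$ until $M_{j+1}=M_j$.
\item[(b)] Instead apply $\sigma\nabla h_j$ in $\Omega_j$ until $M_j=\eps'M_{j+1}$. Call this time $t_{j+1}$.
\end{enumerate}
From $t_{j+1}$ on, apply in $\Omega_j$ the constant horizontal drift $v$, where $v^2/2=2\lambda_m+1$. Everywhere else the drift is zero. The small number $\eps'$ is chosen below, and $T=t_m$.

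The ratio $M_{j+1}/M_j$ decreases until phase $j$ begins, so it is less than $1$ at that time. During both halves of the phase, its logarithm increases at the rate
$$\lambda_j(\sigma/2+O(\sigma^2))\ge\lambda_j\sigma/3 .$$
Thus the phases end, at times bounded independently of $\nu$. Each room sees at most three changes of drift before $v$ is applied to it. Until then, \eqref{eq:profile} shows that its rescaled density is $M_j(t)(\pi+o(1))$, uniformly in $m$.

\emph{The cost.} For small $\sigma$, the drift in (a) contributes at most $2\sigma^2\eps\lambda_jM_{j+1}/M_j$ to the integrand in \eqref{eq:energy}. The drift in (b) contributes at most $2\sigma^2\eps\lambda_jM_j/M_{j+1}$. Each of these integrates to at most $6\sigma\eps$, however long the phase is. Since $\ln(1/Q)\ge m\sigma/5$, the total is at most $60\eps\ln(1/Q)$.

It remains to treat the abandoned rooms. By Girsanov's theorem, survival in $\Omega_j$ for a time $t$ under the drift $v$ has probability at most $e^{vx_0-v^2t/2}$. On the other hand, the function equal to $M_i\vee M_{i+1}$ during phase $i$ is continuous, decays at a rate at most $2\lambda_m$, and is at most $2\nu_t(1)$. Therefore
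$$\nu_t(\Omega_j)/\nu_t(1)\le4\eps'e^{vx_0}e^{-(t-t_{j+1})},\qquad t_{j+1}\le t\le T.$$
For small $\eps'$ this gives \eqref{eq:energy} and the second part of \eqref{eq:final}. The first part follows from \eqref{eq:profile} in $\Omega_m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ladder}]
It suffices to obtain the bound $Q^{c_0\eps N}$ with an absolute constant $c_0$. We have fixed $\Omega,h,o,u$ and $\sigma$. We shall choose $m$, $\beta$, $f_*$ and $N_*$, in this order. In this proof, $C_0$ denotes constants that depend only on the shape of $\Omega$ and on $u$. Let $B=B_0(1)$ and $I=[-x_0,-q^{m+1}x_0]$.

\emph{Connecting the rooms.} Let $U_n=\{z\in U:\operatorname{dist}(z,U^c)>1/n\}$. For large $n$, choose a smooth positive $f_*$ with $f_*(qx)=qf_*(x)$ and $f_*\le1$ on $I$, whose tube over $I$ contains $U_n$ and is contained in $U\cup\{|y|<1/n\}$. Let $G$ be any tube with this profile on $I$.

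The events $\{\zeta_G>t\}$ and $\{\zeta_U>t\}$ can differ only if $\zeta_{U_n}\le t<\zeta_U$, or if $U$ is left at a point with $|y|<1/n$. As $n\to\infty$, the probabilities of these two events decrease to zero, because $\partial U$ meets the axis in a finite set. By Dini's theorem, the convergence is uniform over $t\le C_2$ and starting points in the balls $B_j(3)$. By Girsanov's theorem, it is also uniform over drifts bounded by $C_2$.

The depth $\delta$ in $G$ is at most $Q$ on $\Omega_m$, at most $1$ on $U$, and at most $|z|+x_0+1$ everywhere. Also $\nu_t(1)\ge1/C_2$ in Lemma \ref{lem:mean}. Hence we can fix $n$ so large that, for every $\nu$ as in that lemma and the corresponding $b$ and $T$, the particle killed on leaving $G$ satisfies
\begin{equation}\label{eq:inG}
\int_0^T\frac{\nu_t(|b|^2)}{\nu_t(1)}dt\le62\eps\ln\frac1Q,\qquad\nu_T(B_m(\tfrac12))\ge\frac1{2C_2},\qquad\nu_T(\delta^2)\le3Q^2\nu_T(1).
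\end{equation}
Now start the system from $B^N$.

\emph{Seeding.} During one unit of time, send particle $j$ to $B_j(1)$ for $j=1,\dots,m$, and keep all others in $B_0(2)$. This has probability at least $c\,e^{-C_0N}$. The constant $c$ depends on $m$ and $f_*$, but not on $N$.

Next apply Proposition \ref{pr:gather} with $t=1$. For $1\le j\le m$, particle $j$ leads $\lceil\beta N\rceil$ followers, with radius $q^ju$. Each remaining particle is a group by itself, with radius $u$. For large $N$, the probability is at least
$$e^{-C_0N}\exp\{-2m\beta N(\ln(e/\beta)+C(m))\},$$
where $C(m)$ does not depend on $f_*$. Choose $\beta<1/(4m)$ so small that the second factor is at least $e^{-N}$. The empirical measure $\nu$ now satisfies the hypothesis of Lemma \ref{lem:mean}. Restart the clock.

\emph{Transport.} Let $\widetilde P$ be the law of the system with the drift $b$ that corresponds to $\nu$. Apply Proposition \ref{pr:gen} with $g=1$ at time $T$ and at the boundedly many times at which $\nu_t(1)$ is a power of $\frac12$. Since $w$ is monotone, with $\widetilde P$-probability $1-O(1/N)$ we have
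$$w(t)\ge\nu_t(1)/4\quad\text{for all }t\le T,$$
and in particular $\tau_\infty>T$. In the same way, with probability $1-O(1/N)$ some particle lies in $B_m(\frac12)$ at time $T$.

Let $\mathcal E=\int_0^{T\wedge\tau_\infty}\sum_i|b(t,X_i(t))|^2dt$. On the event just described,
$$\mathcal E\le4N\int_0^T\frac{\hat\nu_t(|b|^2)}{\nu_t(1)}dt,\qquad\sum_i\delta(X_i(T))^2\le4N\frac{\hat\nu_T(\delta^2)}{\nu_T(1)} .$$
The means of the right sides are bounded by Proposition \ref{pr:gen} and \eqref{eq:inG}. Put $\Lambda=1000\eps\ln(1/Q)$. By Markov's inequality, for large $N$ the following event $\mathcal A$ has $\widetilde P(\mathcal A)\ge\frac13$: we have $\tau_\infty>T$, some particle of $X(T)$ is in $B_m(\frac12)$, and
$$\mathcal E\le\Lambda N,\qquad\sum_i\delta(X_i(T))^2\le48NQ^2 .$$

By Girsanov's theorem, $dP/d\widetilde P=\exp(-\mathcal M-\mathcal E/2)$, where $\mathcal M$ is the terminal value of a continuous $\widetilde P$-martingale with quadratic variation $\mathcal E$. Since $\widetilde P(\mathcal M>\Lambda N,\ \mathcal E\le\Lambda N)\le e^{-\Lambda N/2}$, we obtain $P(\mathcal A)\ge\frac14e^{-3\Lambda N/2}$ for large $N$.

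\emph{Gathering.} On $\mathcal A$, apply Proposition \ref{pr:gather} with one group, a leader in $B_m(\frac12)$, radius $Qu/2$ and time $Q^2$. By \eqref{eq:kill} and the bound on $\sum_i\delta^2$, all particles end in $B_m(1)=QB$ with probability at least $e^{-C_0N}$.

Altogether the probability is at least $c\,e^{-C_0N}Q^{1500\eps N}$. The constant $C_0$ does not depend on $m$, so we may choose $m$ at the outset so that $e^{-C_0}\ge Q^\eps$. For large $N$ the probability is then at least $Q^{1502\eps N}$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We first define the domain. Apply Proposition \ref{pr:ladder} with $\eps=\kappa/4$. Put
$$n_k=\lceil\sqrt k\,\rceil,\qquad r_k=Q^{n_k},\qquad\eta_k=2r_{k-1},\qquad L_k=k^{3/5}.$$
Then $\eta_k/r_k$ is bounded above and below, and
\begin{equation}\label{eq:scales}
L_k^{3/4}=o\big(\ln(1/r_k)\big),\qquad\ln(1/r_k)=o(L_k).
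\end{equation}
In its own units, \emph{block $k$} has a smooth profile bounded by $1$. It consists of the following two parts, from left to right.
\begin{enumerate}
\item The part of the door $H_{\eta_k}$ over $[-L_k\eta_k,L_k]$. We call its part over $x\le-3\eta_k$ the \emph{channel}, and its part over $[1,L_k]$ the \emph{corridor}.
\item The \emph{ladder}. This is a translate of the profile $f_*$ over the interval $I\cup QI\cup\dots\cup Q^{n_k-1}I$. It is preceded by a fixed smooth connection from radius $1$. It is followed by the $r_k$-dilate of a fixed smooth connection to radius $1$.
\end{enumerate}
The block ends with radius $r_k=\eta_{k+1}/2$.

Dilate block $k$ by $2^{-k}$, and join the blocks in order, starting from a large index. In the first block, use $H$ in place of the door. The total length is finite, and the radius tends to zero at the right end. Up to a final dilation and translation, this is the domain $D$. It does not depend on $N$.

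Fix $k$, work in the units of block $k$, and drop the subscript $k$ from $r,\eta,L$. Let $x_*$ be the abscissa that equals $L_{k+1}/2$ in the units of block $k+1$. Let $G$ be the tube obtained from $D$ by continuing the channel of block $k$ to $-\infty$, and the corridor of block $k+1$ to $+\infty$. It has two channels, two corridors and one ladder. It is $cr$-regular, so $\tau_\infty=\infty$ in $G$.

\begin{lemma}\label{lem:attempt}
There is $C_3$, independent of $N$, such that the following holds for $N\ge N_*$ and all $k$ large enough, depending on $N$. If the system in $G$ starts with $\rho\ge r^2$, then with probability at least $r^{\kappa N/4+C_3}$ some particle is outside the slab $\{-L\eta<x<x_*\}$ at some time $t\le L^2$.
\end{lemma}

\begin{proof}
We describe a bounded number of successive moves, and stop as soon as a particle leaves the slab.

Every point of depth at least $r^2$ is within quasihyperbolic distance $C\ln(1/r)$ of the axis. The part of the axis outside the channels and corridors has quasihyperbolic length at most $C\ln(1/r)$. Moving one particle along such curves has probability at least $r^C$, by \eqref{eq:chain}. By \eqref{eq:scales}, a move of probability $c_N$, or an application of Lemma \ref{lem:straight}, has probability at least $r$ when $k$ is large.

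First move the deepest particle close to the axis, so that $\rho\ge cr$. If the particle that is now deepest lies in a channel, then Lemma \ref{lem:straight} applies after scaling. It brings a particle to the right end of that channel, and we move this particle to the axis of the adjacent corridor. Otherwise we move the deepest particle directly to the axis of a corridor. Since $\rho\le1$ always, Lemma \ref{lem:straight} now applies in that corridor. If it is the second corridor, the lemma carries a particle past $x_*$.

If it is the first, cross it, move a particle close to the center of the ball $B$ at the top of the ladder, and gather all particles in $B$. Apply Proposition \ref{pr:ladder} successively at the scales $1,Q,\dots,Q^{n_k-1}$. With probability at least $r^{\kappa N/4}$, this takes all particles to the bottom of the ladder in bounded time. Move the cluster into the second channel, which has probability at least $c_N$. Cross that channel and the second corridor as before. The total time is $O(L^{3/2})$.
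\end{proof}

Fix $N_0\ge \max(N_*,8,4/\kappa)$ with $\kappa N_0/4\ge C_3+7$, and let $N\ge N_0$. Call a configuration \emph{$k$-admissible} if its abscissae, in the units of block $k$, lie in an interval of length $1$ contained in $[0.4L,x_*+1]$.

\begin{lemma}\label{lem:stage}
For large $k$, start the system in $D$ from a $k$-admissible configuration. With probability at least $1-C_Nr^{1/4}$, it reaches a $(k+1)$-admissible configuration after a positive finite number of jumps, within time $r^{-\kappa N}$ in the units of block $k$, and before any particle passes to the left of block $k$.
\end{lemma}

\begin{proof}
We work in $G$. On the event constructed below, the particles stay where $G$ and $D$ agree.

Let $s=cr$ be the regularity scale of $G$. By Lemma \ref{lem:recover}(2), outside an event of probability $C_Nr^{1/4}$, we have $R_s\le1$, and the interval spanned by the abscissae extends by at most $1$ on each side until then. Restart the clock and the count of steps at $R_s$. Now $\rho\ge s$, and the abscissae lie in an interval of length $3$ inside $[L/3,x_*+2]$.

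Define the \emph{penetration} of a configuration as $\max_i(-3\eta-x_i)_+$. Jumps increase neither the penetration nor the interval spanned by the abscissae. By \eqref{eq:tail}, the largest horizontal displacement in a step has a bounded conditional exponential moment. So does the largest increase of the penetration in a step, divided by $\eta$.

Put $J=\lceil r^{-\kappa N/2}\rceil$ and $n=\lfloor c_NL\rfloor$, with $c_N$ small. We introduce four events.

\emph{The event $\mathcal A_1$.} We require $\tau_J\le J/r$. We also require that in any $n$ consecutive steps among the first $J$:
\begin{itemize}
\item there is a sweep;
\item the largest horizontal displacements add up to at most $L/1000$;
\item the largest increases of the penetration add up to at most $L\eta/2$.
\end{itemize}
By \eqref{eq:sweep}, the exponential moments and \eqref{eq:scales},
$$P(\mathcal A_1^c)\le r+C_NJe^{-c_N'L}\le2r .$$
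After a sweep, the abscissae span an interval of length at most $1$. Looking back to the previous sweep, or to the start, we see that on $\mathcal A_1$
\begin{equation}\label{eq:together}
\text{during any $2n$ consecutive steps up to step $J$, the abscissae span at most $L/100$.}
\end{equation}

\emph{The event $\mathcal A_2$.} We require $\rho\ge r^2$ on $[0,\tau_J]$. By Lemma \ref{lem:descent} for regular tubes, $P(\mathcal A_2^c)\le C_NJr^{2\kappa N-2}\le C_Nr$.

\emph{The event $\mathcal A_3$.} Consider each $i\le J-n$ for which $\rho(Y_i)\ge r^2$ and all abscissae of $Y_i$ lie in $[0.28L,0.32L]$. We require that $\rho\ge s_0$ at some time in $[\tau_i,\tau_{i+n}]$. From the first such time on, we require $\rho>A_N\eta$, until $\tau_J$ or until some particle reaches $x=L$.

On $\mathcal A_1$, the particles stay in the corridor during these $n$ steps, so Lemma \ref{lem:recover}(1) for the infinite cylinder applies to the first requirement. Lemma \ref{lem:descent} for the door $H_\eta$ applies to the second. Therefore
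$$P(\mathcal A_1\setminus\mathcal A_3)\le C_NJ\big(\theta^nr^{-4}+J\eta^{2\kappa N}\big)\le C_Nr .$$

\emph{The event $\mathcal A_4$.} We require that some particle is outside the slab of Lemma \ref{lem:attempt} by step $J/2$. Let $j_0=0$, and let $j_{l+1}$ be the first $j$ with $\tau_j\ge\tau_{j_l}+L^2$. On $\mathcal A_1\cap\mathcal A_2$ every sweep lasts at least $r^4$, so $j_{l+1}-j_l\le r^{-5}/2$ as long as $j_l\le J/2$. Applying Lemma \ref{lem:attempt} at the times $\tau_{j_l}$, and using the choice of $N_0$, gives
$$P\big((\mathcal A_1\cap\mathcal A_2)\setminus\mathcal A_4\big)\le\big(1-r^{\kappa N/4+C_3}\big)^{\lfloor Jr^5\rfloor}\le r .$$

Assume now that all four events occur. We claim that $\rho(X(t))>A_N\eta$ whenever $t\le\tau_J$ and some particle of $X(t)$ has abscissa at most $L/4$. By \eqref{eq:together}, there is a last $i$ with $\tau_i\le t$ for which all abscissae of $Y_i$ lie in $[0.28L,0.32L]$. Again by \eqref{eq:together}, we have $t>\tau_{i+n}$, and no particle reaches $x=L$ between $\tau_i$ and $t$. The claim follows from $\mathcal A_2$ and $\mathcal A_3$.

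Next suppose that the penetration is positive at some time in step $j\le J$. By \eqref{eq:together}, $j>2n$, and all abscissae are at most $L/100$ during steps $j-n,\dots,j$. These steps include a sweep that ends before step $j$, and by the claim it starts with $\rho>2\eta$. It puts all particles at depth greater than $\eta$, hence outside the channel. By $\mathcal A_1$, the penetration in step $j$ is then at most $L\eta/2$. So no particle leaves the slab on the left by time $\tau_J$.

By $\mathcal A_4$, some particle therefore reaches $\{x\ge x_*\}$ by step $J/2$. A sweep occurs in the next $n$ steps. By \eqref{eq:together}, it takes place within $L/100+2$ of $x_*$, where the radius is $\frac12$. It produces a $(k+1)$-admissible configuration. The total time is at most $1+J/r\le r^{-\kappa N}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix $N\ge N_0$, and let $\mathcal T$ be the event in the theorem. Since $\ln(1/r_k)$ is of order $\sqrt k$,
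$$\sum_kr_k^{1/4}<\infty\qquad\text{and}\qquad\sum_k4^{-k}r_k^{-\kappa N}<\infty .$$
By Lemma \ref{lem:stage} and the strong Markov property, there is $k_0$ such that $P_\z(\mathcal T)\ge\frac12$ whenever $\z$ is $k$-admissible for some $k\ge k_0$.

We next show that $\inf_{\z\in D^N}P_\z(\mathcal T)>0$. By \eqref{eq:sweep}, it suffices to consider configurations contained in a ball $B(z,\delta(z)/2)$. If $z$ lies beyond the abscissa $L_{k_0}/2$ of block $k_0$, such a configuration is $k$-admissible for some $k\ge k_0$.

Otherwise the configuration is at a distance from the tip that is bounded below. Apply Lemma \ref{lem:recover} in a smooth bounded tube that agrees with $D$ outside a small neighborhood of the tip. For a sufficiently small fixed $s$, it shows that with probability at least $\frac12$ the system reaches $\rho\ge s$ before any particle enters that neighborhood. The set $\{\delta\ge s\}$ is compact. So a sweep followed by \eqref{eq:chain} leads to a $k_0$-admissible configuration with probability bounded below.

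Finally, all $\tau_j$ are finite almost surely, and $P_\z(\mathcal T\mid\mathcal F_{\tau_j})=P_{Y_j}(\mathcal T)$ is bounded below by a positive constant. By L\'evy's zero--one law, it converges to the indicator of $\mathcal T$. Hence $P_\z(\mathcal T)=1$.
\end{proof}

\end{document}
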